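\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,paralist}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\HH}{\mathcal{H}^1_{p,q}}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Av}{\mathrm{E}_\theta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{\Large An energy proof of the longtime behavior of homoenergetic
solutions for hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kepka proved that a hot, nearly Maxwellian gas under a dominant shear,
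modeled by a homoenergetic solution of the non-cutoff Boltzmann equation with
hard potentials, becomes Maxwellian while its temperature grows like an explicit
power of time. We give a short proof of this theorem, including its rates. The
main observation is that the linearized collision operator is coercive for the
weight $(\mu+\delta\jp{v}^{-2k})^{-1/2}$, where $\mu$ is the Maxwellian and
$\delta$ is small. This weight is equivalent to a polynomial, so a single energy
inequality controls the error in the Hilbert-type expansion. The only estimate
taken from the literature is the classical spectral gap in the Gaussian space.

\medskip\noindent\textbf{Keywords.} Boltzmann equation, Homoenergetic solutions,
Hard potentials, Polynomial weights, Coercivity

\smallskip\noindent\textbf{Mathematics Subject Classification:} 35Q20, 82C40, 35B40
\end{abstract}

\tableofcontents

\section{Introduction}
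We consider the Boltzmann equation $\partial_tf+v\cdot\nabla_xf=Q(f,f)$ in three
dimensions, with
\[
Q(f,h)=\int_{\R^3}\int_{S^2}|u|^\gamma\,b(\cos\theta)\,(f'_*h'-f_*h)\,d\sigma dv_*,
\qquad u=v-v_*,\quad \cos\theta=\frac{u\cdot\sigma}{|u|}.
\]
Primes and stars indicate evaluation at $v_*$, $v'=(v+v_*+|u|\sigma)/2$ and
$v'_*=(v+v_*-|u|\sigma)/2$. Throughout, $\gamma>0$, and $b$ may have a
non-integrable singularity at $\theta=0$.

\subsection{Homoenergetic solutions}
Let $L_t=L_0(I+tL_0)^{-1}$, where $\det(I+tL_0)>0$ for $t\ge0$. A function
$g_t(v-L_tx)$ solves the Boltzmann equation exactly when
\begin{equation}\label{eq:g}
\partial_tg-L_tw\cdot\nabla_wg=Q(g,g).
\end{equation}
These \emph{homoenergetic solutions} go back to Galkin \cite{Gal} and Truesdell
\cite{Tru}, and their existence theory to Cercignani \cite{Cer}. James, Nota and
Vel\'azquez classified the matrices $L_t$ in \cite{JNV1}. In \cite{JNV2} they
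predicted that for $\gamma>0$ collisions dominate in the following three cases.
Here $E_{ij}$ denotes the matrix with a single entry $1$ at position $(i,j)$.
\begin{enumerate}[(i)]
\item \emph{Simple shear:} $L_t=A^0:=KE_{12}$, with $K\ne0$.
\item \emph{Simple shear with decaying planar dilatation/shear:} with
$A^0:=K_2E_{12}$ and $K_2\neq0$,
\[
L_t=A^0+\frac{K_1K_3E_{12}+K_1E_{13}+K_3E_{32}+E_{33}}{1+t}
+\mathcal O\big((1+t)^{-2}\big).
\]
\item \emph{Combined orthogonal shear:}
$L_t=tA^0+K_3E_{12}+K_2E_{13}+K_1E_{23}$, with $A^0:=-K_1K_3E_{13}\ne0$.
\end{enumerate}
The prediction was proved by Kepka \cite{Kep} for initial data of high
temperature that are close to a Maxwellian. Duan and Liu \cite{DL} obtained a
second order expansion for cutoff kernels and small constant trace-free
deformations. A recent account of the literature is given in \cite{LPZ}. Our
purpose is to simplify the proof of Kepka's theorem.

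\subsection{Linearized collision operator and Hilbert-type expansion}
\paragraph{Hilbert-type expansion.} Let $\rho_t$, $V_t$ and $\beta_t^{-1}$ be the
mass, mean velocity and temperature of $g_t$, with $\rho_0=1$. Then
$\rho'=-\rho\tr L$ and $V'=-LV$. The rescaled function
$f_t(v)=\rho_t^{-1}\beta_t^{-3/2}g_t(V_t+\beta_t^{-1/2}v)$ solves
\begin{equation}\label{eq:f}
\begin{gathered}
\partial_tf=\dv\big((L_t-\alpha_t)vf\big)+\eta_tQ(f,f),\\
\alpha_t=\frac13\int v\cdot L_tv\,f_t\,dv,\qquad
\beta_t'=2\alpha_t\beta_t,\qquad \eta_t=\rho_t\beta_t^{-\gamma/2}.
\end{gathered}
\end{equation}
Moreover $\mom(f_t)=\mom(\mu)$, where
\[
\mom(h):=\int(1,v,|v|^2)\,h\,dv\in\R^5,\qquad \mu(v):=(2\pi)^{-3/2}e^{-|v|^2/2}.
\]
The linearized operator $\Lin h=-Q(\mu,h)-Q(h,\mu)$ is self-adjoint on the space
with scalar product $\int h\tilde h/\mu$, and invertible on the subspace
$\{\mom=0\}$. For a trace-free matrix $A$ put
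\[
\chi_A:=\Lin^{-1}[v\cdot Av\,\mu],\qquad a(A):=\int v\cdot Av\,\chi_A\,dv .
\]
The quadratic form $a$ depends only on $A+A^\top$, and is positive definite in
this variable. Following \cite{JNV2,Kep} we write
\begin{equation}\label{eq:ansatz}
f_t=\mu+\bar\mu_t+h_t,\qquad \bar\mu_t:=-\eta_t^{-1}\chi_{A_t},\qquad
A_t:=L_t-\tfrac13(\tr L_t)I .
\end{equation}
Then $\mom(h_t)=0$, and the task is to show that $h_t$ is of second order.

\paragraph{Choice of the weight.} The drift in \eqref{eq:f} is harmless for
polynomial weights but not for the Gaussian weight, whereas the spectral gap of
$\Lin$ is tied to the Gaussian weight. In \cite{Kep} this is resolved by
combining the anisotropic fractional Sobolev estimates of \cite{HTT} with the
decay of $e^{-t\Lin}$ in weighted $L^1$ from \cite{Tri}, in three nested
continuation arguments. That proof also uses a smoothing theory adapted from
\cite{AMUXY} and the coercivity estimates of \cite{GS}.

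We use instead a weight that suits both operators. Let $m=\jp{v}^{-2k}$ and write
$h=(\mu+\delta m)\phi$. By linearity,
\begin{equation}\label{eq:idea}
\int\frac{h\,\Lin h}{\mu+\delta m}\,dv
=\int\phi\,\Lin(\mu\phi)\,dv+\delta\int\phi\,\Lin(m\phi)\,dv .
\end{equation}
The first integral on the right is the usual Dirichlet form. The second is the
quadratic form of $\Lin$ in a polynomial weight, which is coercive up to an error
at bounded velocities. For small $\delta$ the first term absorbs this error.
Since the derivatives of $h$ also satisfy $\mom=0$, the resulting inequality
applies to them without change.

The splitting $h=\mu\phi+\delta m\phi$ is a static counterpart of Caflisch's
decomposition \cite{Caf}, which is used in \cite{DL}, and of the factorization
method of \cite{Mou,GMM}, which underlies \cite{Tri,HTT}. We have not seen the
weight in \eqref{eq:idea} used for this purpose before.

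\subsection{Main results}
\paragraph{Notation.} We set $\jp v=(1+|v|^2)^{1/2}$,
$\|h\|_k=\|h\|_{L^2_k}=\|\jp v^kh\|_{L^2}$ and
$\|h\|_{L^1_k}=\|\jp v^kh\|_{L^1}$. Further,
\[
\|h\|_{H^j_k}^2=\sum_{i\le j}\|\nabla^ih\|_k^2,\qquad
\|h\|_{\HH}^2=\|h\|_p^2+\|\nabla h\|_q^2,\qquad
\jp{h,\tilde h}_W=\int h\tilde h\,W^2dv .
\]
The symbols $\lesssim$, $\gtrsim$, $\approx$ denote inequalities up to constants.
Solutions are nonnegative and are understood in the sense of distributions.

\paragraph{Assumptions on the kernel.} After the usual symmetrization, which
changes neither $Q(f,f)$ nor $\Lin$, the function $b\ge0$ is supported in
$\theta\le\pi/2$. With $\hat b(\theta)=2\pi\sin\theta\,b(\cos\theta)$ we assume
\begin{equation}\label{eq:kernel}
0<\gamma\le1,\qquad 0<\int_0^{\pi/2}\theta\,\hat b(\theta)\,d\theta<\infty .
\end{equation}

\begin{thm}\label{thm:1}
Let $4<q\le p$, and let $L_t$ be of type (i), (ii) or (iii). There is
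$\varepsilon_0\in(0,1)$, depending only on $p$, $q$, $L$ and the kernel, with the
following property. Let $0\le g_0\in\HH$ have unit mass, and suppose that
$\beta_0\le\varepsilon_0$ and $\varepsilon:=\|h_0\|_{\HH}\le\varepsilon_0$. Then
\eqref{eq:g} has a solution $g\in L^\infty_{\rm loc}([0,\infty);\HH)$, unique in
this class if $q>11/2$, for which $\|f_t-\mu\|_{\HH}\to0$ as $t\to\infty$. With
$\bar a:=a(A^0)>0$, we have in the respective cases
\[
\text{(i)}\ \ \frac{\beta_t^{-\gamma/2}}{t}\to\frac{\gamma\bar a}3,\qquad
\text{(ii)}\ \ \frac{\beta_t^{-\gamma/2}}{t^2}\to\frac{\gamma\bar a}{\gamma+6}
\exp\Big(\int_0^\infty r\Big),\qquad
\text{(iii)}\ \ \frac{\beta_t^{-\gamma/2}}{t^3}\to\frac{\gamma\bar a}9,
\]
where $r_t:=\tr L_t-(1+t)^{-1}$.
\end{thm}

\begin{thm}\label{thm:2}
In the setting of Theorem \ref{thm:1}, for all $t\ge0$ and $j,k\in\mathbb N$,
\[
\|h_t\|_{\HH}\le C\big(\varepsilon e^{-ct}+\zeta_t^{-2}\big),\qquad
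\|\bar\mu_t/\sqrt\mu\|_{H^j_k}\le C_{j,k}\,\zeta_t^{-1}.
\]
The positive constants $c$, $C$, $C_{j,k}$ do not depend on $g_0$, and $\zeta_t$
is given by
\[
\text{(i)}\ \ \beta_0^{-\gamma/2}+t,\qquad
\text{(ii)}\ \ \beta_0^{-\gamma/2}(1+t)^{-1-\gamma/3}+t,\qquad
\text{(iii)}\ \ \beta_0^{-\gamma/2}(1+t)^{-1}+t^2 .
\]
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item Theorems 1.1 and 1.2 of \cite{Kep} are the special case $\gamma<1$,
$\hat b(\theta)\sim K_b\theta^{-1-2s}$ with $0<s<1/2$, $p>11/2+4s$ and $q=p-2s$.
They have $(1+t)^{-2}$ or $(1+t)^{-4}$ in place of $e^{-ct}$. The main theorem
for the model equation in \cite[Section 3]{Kep} is contained in
Theorem~\ref{thm:model} below. No result of \cite{Kep} is used.
\item Assumption \eqref{eq:kernel} includes cutoff kernels and hard spheres, for
which we obtain the result in $\HH$. We do not reprove the separate $W^{1,1}$
variant for cutoff kernels sketched in \cite[Section 5]{Kep}, nor the
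well-posedness theory for large data given there.
\item The expansion \eqref{eq:ansatz}, the reduction to a model equation and the
change of time in case (iii) are taken from \cite{JNV2,Kep}. Treating grazing
collisions as a small perturbation follows Desvillettes and Mouhot \cite{DM}.
Formula \eqref{eq:gain} is the change of variables behind the cancellation lemma
of \cite{ADVW}, and the matching of circles in the proof of Lemma~\ref{lem:bil}
is Tanaka's device \cite{Tan}. Polynomially weighted estimates of the kind used
in Step~1 of Proposition~\ref{pro:coer} are well known, see \cite{GMM,HTT,AMSY}.
We prove the versions we need.
\end{enumerate}
\end{rem}

Section \ref{sec:Q} contains the estimates for the collision operator. They yield
the longtime behavior for a model equation in Section \ref{sec:model}, from which
Theorems \ref{thm:1} and \ref{thm:2} are deduced in Section \ref{sec:appl}.

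\section{Estimates for the collision operator}\label{sec:Q}
Fix $n_0\ge1$ with $\int_{1/n_0}^{\pi/2}\hat b>0$. For $n\ge n_0$ we replace the
kernel by the \emph{truncated kernel}
\begin{equation}\label{eq:trunc}
\Phi(|u|)\,b(\cos\theta)\mathbf 1_{\theta>1/n},\qquad \Phi(r)=\min(r,n)^\gamma .
\end{equation}
Until Subsection \ref{sub:concl}, the symbols $Q$, $\Lin$, $\bar\mu$ refer to
this kernel unless stated otherwise. \emph{No constant in an estimate depends on
$n$.} We write
\[
\nu(v)=\Phi(\jp v),\qquad \|h\|_{k,\pm}=\|\nu^{\pm1/2}h\|_k,\qquad
N_k(f,h)=\|f\|_{L^1_2}\|h\|_{k,+}+\|f\|_{k,+}\|h\|_{L^1_2}.
\]
Note that $1\le\nu\le\jp v$. For $k>4$ we have
$\|h\|_{L^1_2}\lesssim\|h\|_{k-1/2}$, and hence
$N_k(f,h)\lesssim\|f\|_{k,+}\|h\|_{k,+}$.

\subsection{Bilinear estimates}
Let $\Av$ be the mean over the circle of all $\sigma$ with deviation angle
$\theta$. Define $Q_\theta^+$ and $Q_\theta$ by
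\[
\int Q_\theta^+(f,h)\,\psi\,dv=\iint\Phi(|u|)\,f_*h\,\Av[\psi']\,dv_*dv,\qquad
Q_\theta=Q_\theta^+-Q_0^+ .
\]
Then $Q=\int_{1/n}^{\pi/2}Q_\theta\,\hat b(\theta)\,d\theta$ and
$Q_0^+(f,h)=(\Phi*f)h$. Exchanging $v$ and $v_*$ gives
$Q_\theta^+(f,h)=Q^+_{\pi-\theta}(h,f)$.

The next lemma uses only that $\Phi$ is nondecreasing, $\Phi(r)/r$ is
nonincreasing and $\Phi(1)=1$. In particular it also holds for $\Phi=1$ and for
$\Phi(r)=r^\gamma$.

\begin{lem}\label{lem:bil}
Let $k>4$, and let $W\approx\jp v^k$ satisfy $|\nabla W|\lesssim\jp v^{k-1}$. For
$0\le\theta\le\pi/2$,
\begin{align}
\|Q^+_\theta(f,h)\|_{k,-}&\lesssim N_k(f,h),\label{eq:a}\\
\jp{Q_\theta(f,h),h}_W&\lesssim\theta\,N_k(f,h)\,\|h\|_{k,+}
\qquad\text{if }f\ge0,\label{eq:b}\\
\|Q_\theta(f,h)\|_{k,-}&\lesssim\theta\,\|f\|_{k,+}\|h\|_{H^1_{k+3/2}},\label{eq:c}\\
\|Q_\theta(\partial_if,h)\|_{k,-}&\lesssim
\theta\,\big(N_k(\nabla f,h)+N_k(f,\nabla h)\big).\label{eq:d}
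\end{align}
\end{lem}

\begin{proof}
By density we may take $f,h\in C_c^\infty$. Put $c_\theta=\cos(\theta/2)$.

\textit{Step 1: The gain term.} For fixed $v_*$, the vector $v'-v_*$ has length
$c_\theta|u|$, and its direction is uniformly distributed among those at angle
$\theta/2$ from $u$. Averaging over such directions is a symmetric operator on
$L^2(S^2)$. Polar coordinates around $v_*$ therefore give, for $0\le\theta<\pi$,
\begin{equation}\label{eq:gain}
Q_\theta^+(f,h)(v)=\int f_*\,c_\theta^{-3}\Phi(|u|/c_\theta)\,T_\theta h\,dv_*,
\end{equation}
where $T_\theta h=T_\theta h(v,v_*)$ is the mean of
$h(v+\tan(\theta/2)|u|\omega)$ over the unit vectors $\omega\perp u$. The
properties of $\Phi$ and the inequality $|u|\le\jp v\jp{v_*}$ show that
\begin{equation}\label{eq:Phi}
\Phi(|u|)\le c_\theta^{-3}\Phi(|u|/c_\theta)\le c_\theta^{-4}\Phi(|u|),\qquad
\Phi(|u|)\le\jp{v_*}\,\nu(v).
\end{equation}
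In particular $Q_\theta^+(|f|,1)\le c_\theta^{-4}\,\Phi*|f|$. By the
Cauchy--Schwarz inequality,
\[
\Big|\int Q^+_\theta(f,h)\psi\Big|^2\le
\int(\Phi*|f|)\,h^2\int Q^+_\theta(|f|,1)\,\psi^2,
\]
so that
\begin{equation}\label{eq:young}
\|Q_\theta^+(f,h)\|_{0,-}\le c_\theta^{-2}\|f\|_{L^1_1}\|h\|_{0,+},
\qquad0\le\theta<\pi .
\end{equation}

\textit{Step 2: Weights.} From now on $\theta\le\pi/2$. Since
$|v'-v|\le\theta|u|$,
\[
|W'-W|\lesssim|v'-v|\,(\jp v+|v'-v|)^{k-1}
\lesssim\theta\jp{v_*}\jp v^k+\theta^k\jp{v_*}^k .
\]
Hence the commutator
$WQ_\theta(f,h)-Q_\theta(f,Wh)=WQ^+_\theta(f,h)-Q^+_\theta(f,Wh)$ is bounded
pointwise by a multiple of
\[
\theta\,Q_\theta^+(\jp\cdot|f|,\jp\cdot^k|h|)
+\theta^kQ^+_{\pi-\theta}(|h|,\jp\cdot^k|f|).
\]
As $c_{\pi-\theta}\approx\theta$, estimate \eqref{eq:young} yields
\begin{equation}\label{eq:comm}
\|WQ_\theta(f,h)-Q_\theta(f,Wh)\|_{0,-}\lesssim\theta\,N_k(f,h).
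\end{equation}
Together with \eqref{eq:young} this proves \eqref{eq:a}. If $f\ge0$ and $H=Wh$,
then $H(H'-H)\le\frac12(H'^2-H^2)$ gives
\[
\int Q_\theta(f,H)H\le\tfrac12(c_\theta^{-4}-1)\int(\Phi*f)H^2
\lesssim\theta^2\|f\|_{L^1_1}\|H\|_{0,+}^2 ,
\]
and \eqref{eq:b} follows from \eqref{eq:comm}.

\textit{Step 3: Cancellation.} By \eqref{eq:gain} and \eqref{eq:Phi},
\begin{equation}\label{eq:split}
\Big|Q_\theta(f,h)-\int f_*\,\Phi(|u|)\,(T_\theta h-h)\,dv_*\Big|
\le(1-c_\theta^4)\,Q_\theta^+(|f|,|h|)\le\theta^2Q_\theta^+(|f|,|h|).
\end{equation}
Differentiating $T_\theta h$ in $\theta$, we also get
\begin{equation}\label{eq:taylor}
|T_\theta h-h|\le|u|\int_0^\theta T_\vartheta|\nabla h|\,d\vartheta .
\end{equation}
The points $\tilde v$ over which $T_\vartheta$ averages satisfy
$|u|\le|\tilde v-v_*|\le\jp{\tilde v}\jp{v_*}$. Thus
\[
|Q_\theta(f,H)|\le\theta^2Q_\theta^+(|f|,|H|)
+\int_0^\theta Q^+_\vartheta(\jp\cdot|f|,\jp\cdot|\nabla H|)\,d\vartheta .
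\]
With $H=Wh$, estimates \eqref{eq:young} and \eqref{eq:comm} now give
\eqref{eq:c}.

For \eqref{eq:d} we first claim that
\begin{equation}\label{eq:tanaka}
|\nabla_{v_*}T_\theta h|\le\tan(\theta/2)\,T_\theta|\nabla h| .
\end{equation}
Given nearby vectors $u,\tilde u\ne0$, let $O$ be the rotation in their plane
that takes $u/|u|$ to $\tilde u/|\tilde u|$. It maps the unit circle of $u^\perp$
isometrically onto that of $\tilde u^\perp$. Moreover
$\big||u|\omega-|\tilde u|O\omega\big|\le|u-\tilde u|$ for $\omega$ on the first
circle, as one sees by splitting $\omega$ into its components in the plane and
normal to it. Letting $\tilde u\to u$ proves \eqref{eq:tanaka}.

Now use \eqref{eq:split} with $\partial_if$ in place of $f$, and integrate by
parts in $v_*$. By $0\le\Phi'(r)\le\Phi(r)/r$, \eqref{eq:taylor} and
\eqref{eq:tanaka},
\[
|Q_\theta(\partial_if,h)|\le\theta^2Q_\theta^+(|\partial_if|,|h|)
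+\int_0^\theta Q_\vartheta^+(|f|,|\nabla h|)\,d\vartheta
+\theta\,Q_\theta^+(|f|,|\nabla h|).
\]
Hence \eqref{eq:d} follows from \eqref{eq:a}.
\end{proof}

We record two consequences. First, \eqref{eq:a} and the Leibniz rule
$\partial_iQ(f,h)=Q(\partial_if,h)+Q(f,\partial_ih)$ show that for each fixed $n$
the bilinear map $Q$ is continuous on $\HH$, and on $H^j_k$ for $k>4$. Second,
for a Schwartz function $\psi$ and any $\epsilon>0$,
\begin{equation}\label{eq:lower}
\|Q(\partial_i\psi,h)\|_{k,-}+\|Q(h,\partial_i\psi)\|_{k,-}
\le\epsilon\|\nabla h\|_{k,+}+C_{\epsilon,\psi}\|h\|_{k,+}.
\end{equation}
Indeed, \eqref{eq:c} bounds the second term. For the first, use \eqref{eq:d} for
$\theta<\vartheta$ and \eqref{eq:a} for $\theta>\vartheta$, and note that
$\Lambda(\vartheta):=\int_0^\vartheta\theta\,\hat b\,d\theta$ tends to zero with
$\vartheta$.

\subsection{Coercivity for polynomial weights}
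Let $\Pi$ be the orthogonal projection of $L^2(\mu\,dv)$ onto the span of
$1,v,|v|^2$. The spectral gap inequality for a kernel $B$ reads
\begin{equation}\label{eq:gap}
\int\phi\,\Lin(\mu\phi)\,dv
=\frac14\iiint B\,\mu\mu_*\,(\phi'+\phi'_*-\phi-\phi_*)^2
\ge\lambda_0\|\phi-\Pi\phi\|^2_{L^2(\mu\,dv)} .
\end{equation}
By Baranger and Mouhot \cite[Theorem 1.1]{BM}, it holds with some $\lambda_0>0$
for $B=\min(|u|,1)^\gamma$. This is the one estimate that we quote.

It follows that \eqref{eq:gap} holds, with another $\lambda_0>0$, for all kernels
$B\ge\min(|u|,1)^\gamma b\,\mathbf 1_{\theta>1/n_0}$. To see this, fix $v+v_*$
and $|u|$. The remaining integral is a quadratic form on $L^2(S^2)$ that is
diagonal in spherical harmonics. Its eigenvalues are
$2\int_{1/n_0}^{\pi/2}(1-P_l(\cos\theta))\,\hat b\,d\theta$, with $P_l$ the
Legendre polynomials. For $l\ge1$ they are positive and have a positive limit, so
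the form dominates a multiple of the one with constant angular factor.

\begin{pro}\label{pro:coer}
For $k>4$ there are $\delta,\lambda,C>0$ such that, with
$W_k:=(\mu+\delta\jp v^{-2k})^{-1/2}$,
\begin{equation}\label{eq:coer}
\jp{Q(f,h)+Q(h,\mu),h}_{W_k}\le-\lambda\|h\|_{k,+}^2
+C\,N_k(f-\mu,h)\,\|h\|_{k,+}+C|\mom(h)|^2
\end{equation}
for all $f,h\in L^2_k$ with $f\ge0$.
\end{pro}

\begin{proof}
A superscript ${>}\vartheta$ will indicate that only the angles
$\theta>\vartheta$ are retained. Small angles are controlled by \eqref{eq:b} and
\eqref{eq:c}: for any $W$ as in Lemma \ref{lem:bil} and $f\ge0$,
\begin{equation}\label{eq:graz}
\jp{Q_\theta(f,h)+Q_\theta(h,\mu),h}_W\lesssim
\theta\,\big(\|h\|_{k,+}+N_k(f-\mu,h)\big)\|h\|_{k,+}.
\end{equation}

\textit{Step 1: Large velocities.} Let $m=\jp v^{-2k}$. We show that there are
$\theta_1\in(0,1/n_0]$ and $c_1,C_1>0$ such that
\begin{equation}\label{eq:garding}
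\int\phi\,\Lin^{>\vartheta}(m\phi)\ge c_1\int\nu m\phi^2-C_1\int\mu\phi^2
\qquad\text{for all }0<\vartheta\le\theta_1 .
\end{equation}
In this step $h=m\phi$, so that the left side is
$\jp{\Lin^{>\vartheta}h,h}_{L^2_k}$ and $\int\nu m\phi^2=\|h\|_{k,+}^2$.

The ratio $\Phi(|u|)/\nu(v)$ lies between $1$ and $|u|/\jp v$, so it differs from
$1$ by at most $2\jp{v_*}/\jp v$. Also $|v'-v_*|=c_\theta|u|$ gives
$\jp{v'}\le c_\theta\jp v+3\jp{v_*}$. Therefore
\[
|\Phi*\mu-\nu|\le\frac{C\nu}{\jp v},\qquad
\int\Phi(|u|)\,\mu_*\,\Av[\jp{v'}^{2k}]\,dv_*
\le\Big(c_\theta^{2k}+\frac C{\jp v}\Big)\nu\jp v^{2k}.
\]
For $\theta_1\le\theta\le\pi-\theta_1$, the Cauchy--Schwarz inequality and
$Q^+_\theta(\mu,1)\le c_\theta^{-4}\Phi*\mu$ yield
\begin{align*}
\jp{Q_\theta^+(\mu,h),h}_{L^2_k}
&\le\Big(\iint\Phi(|u|)\,\mu_*\Av[\jp{v'}^{2k}]\,h^2\Big)^{1/2}
\Big(\int Q_\theta^+(\mu,1)\,\jp v^{2k}h^2\Big)^{1/2}\\
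&\le c_\theta^{k-2}\|h\|_{k,+}^2+C_{\theta_1}\|h\|_{k-1/2,+}^2 .
\end{align*}
We insert this into
\[
Q_\theta(\mu,h)+Q_\theta(h,\mu)
=Q^+_\theta(\mu,h)+Q^+_{\pi-\theta}(\mu,h)-(\Phi*\mu)h-(\Phi*h)\mu .
\]
The last term contributes at most $C\|h\|_{k-1/2}^2$. For
$\theta_1\le\theta\le\pi/2$ we obtain
\[
-\jp{Q_\theta(\mu,h)+Q_\theta(h,\mu),h}_{L^2_k}\ge
\big(1-\cos^{k-2}\tfrac\theta2-\sin^{k-2}\tfrac\theta2\big)\|h\|_{k,+}^2
-C_{\theta_1}\|h\|_{k-1/2,+}^2 .
\]
The bracket is positive because $k>4$. Call $3c_1$ its integral against
$\hat b\,d\theta$ over $(1/n_0,\pi/2)$. By \eqref{eq:graz} with $f=\mu$, the
angles below $\theta_1$ cost at most $C\Lambda(\theta_1)\|h\|_{k,+}^2$. Fix
$\theta_1\le1/n_0$ with $C\Lambda(\theta_1)\le c_1$. The lower order term is at
most $c_1\|h\|_{k,+}^2+C_1\int\mu\phi^2$, as one sees by separating large from
bounded velocities. This proves \eqref{eq:garding}.

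\textit{Step 2: The mixed weight.} Now write $h=(\mu+\delta m)\phi$. Since
$\mom(\mu\phi)=\mom(h)-\delta\,\mom(m\phi)$ and $\int m\jp v^4<\infty$,
\[
\|\Pi\phi\|^2_{L^2(\mu\,dv)}\le C_2|\mom(h)|^2+C_2\delta^2\int m\phi^2 .
\]
Combining \eqref{eq:idea} with \eqref{eq:gap} and \eqref{eq:garding}, we find for
$\vartheta\le\theta_1$
\[
\jp{\Lin^{>\vartheta}h,h}_{W_k}\ge
(\lambda_0-C_1\delta)\|\phi-\Pi\phi\|^2_{L^2(\mu\,dv)}
+\delta(c_1-C_1C_2\delta^2)\int\nu m\phi^2-C_1C_2\delta|\mom(h)|^2 .
\]
Fix $\delta$ so small that both brackets are positive. Then $W_k$ is a weight as
in Lemma~\ref{lem:bil}, and $\int\nu m\phi^2\approx\|h\|_{k,+}^2$. So there are
$\lambda,C>0$, independent of $\vartheta\le\theta_1$, with
\[
\jp{\Lin^{>\vartheta}h,h}_{W_k}\ge2\lambda\|h\|_{k,+}^2-C|\mom(h)|^2 .
\]

\textit{Step 3: The nonlinear term.} The angles above $\vartheta$ contribute
$-\Lin^{>\vartheta}h+Q^{>\vartheta}(f-\mu,h)$ to $Q(f,h)+Q(h,\mu)$. We apply
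Step 2 and \eqref{eq:a} to these two terms, and \eqref{eq:graz} to the angles
below $\vartheta$. The left side of \eqref{eq:coer} is then at most
\[
-\big(2\lambda-C\Lambda(\vartheta)\big)\|h\|_{k,+}^2
+C_\vartheta N_k(f-\mu,h)\|h\|_{k,+}+C|\mom(h)|^2 .
\]
It remains to fix $\vartheta\le\theta_1$ with $C\Lambda(\vartheta)\le\lambda$.
\end{proof}

To include derivatives, note that the span of $1,v,|v|^2$ is closed under
differentiation. Hence
\begin{equation}\label{eq:dmom}
\mom(h)=0\quad\text{implies}\quad\mom(\partial_ih)=0 .
\end{equation}
For $\kappa>0$ let $X$ be the space $\HH$ with the equivalent scalar product
\[
\jp{h,\tilde h}_X=\jp{h,\tilde h}_{W_p}
+\kappa\sum_i\jp{\partial_ih,\partial_i\tilde h}_{W_q},
\]
and put $\|h\|_{X,+}^2=\|h\|_{p,+}^2+\|\nabla h\|_{q,+}^2$.

\begin{pro}\label{pro:X}
Let $4<q\le p$. There are $\kappa,\lambda,C>0$ such that for all $f,h\in X$ with
$f\ge0$ and $\mom(h)=0$,
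\[
\jp{Q(f,h)+Q(h,\mu),h}_X\le-\lambda\|h\|_{X,+}^2
+C\big(\|f-\mu\|_X\|h\|_{X,+}+\|f-\mu\|_{X,+}\|h\|_X\big)\|h\|_{X,+}.
\]
\end{pro}

\begin{proof}
The derivative $\partial_i[Q(f,h)+Q(h,\mu)]$ equals
\[
\big[Q(f,\partial_ih)+Q(\partial_ih,\mu)\big]
+\big[Q(\partial_i\mu,h)+Q(h,\partial_i\mu)\big]+Q(\partial_i(f-\mu),h).
\]
Pair it with $\partial_ih$, and estimate the three terms by \eqref{eq:coer} and
\eqref{eq:dmom}, by \eqref{eq:lower} with small $\epsilon$, and by \eqref{eq:d},
respectively. After summing over $i$ we obtain the upper bound
\[
-c\|\nabla h\|_{q,+}^2+C\|h\|_{q,+}^2
+C\big(N_q(f-\mu,\nabla h)+N_q(\nabla(f-\mu),h)\big)\|\nabla h\|_{q,+}
\]
with $c>0$. Multiply by a small $\kappa$ and add \eqref{eq:coer} for $k=p$. This
gives the claim, since the $L^1_2$ norms of a function and of its gradient are
bounded by its norm in $X$.
\end{proof}

\section{Collision dominated behavior for a model equation}\label{sec:model}
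We now regard \eqref{eq:f} as a system for $f$ and $\beta$ in which $L_t$ and
$\rho_t>0$ are arbitrary given functions. Inserting \eqref{eq:ansatz} into the
definition of $\alpha$ gives
\begin{equation}\label{eq:alpha}
\alpha=\frac{\tr L}3-\frac{a(A)}{3\eta}+\alpha^h,\qquad
\alpha^h:=\frac13\int v\cdot Av\,h\,dv .
\end{equation}
With $\ell:=\frac\gamma3\tr L-\rho'/\rho$ it follows that
\begin{equation}\label{eq:eta}
\eta'=-(\ell+\gamma\alpha^h)\,\eta+\frac\gamma3a(A).
\end{equation}
We compare $\eta$ with the solution $Z_t=Z_t(\beta_0)$ of
\begin{equation}\label{eq:Z}
Z'=-\ell Z+\frac\gamma3a(A),\qquad Z_0=\rho_0\beta_0^{-\gamma/2}.
\end{equation}
In \eqref{eq:Z} and in the next theorem the kernel is the original one.

\begin{thm}\label{thm:model}
Let $4<q\le p$. Assume that $L$ and $\rho$ are $C^1$, that
$|L|+|L'|+|\rho'/\rho|$ is bounded on $[0,\infty)$, and that $Z_t(1)\gtrsim1+t$.
There are $\varepsilon_0,c,C,C_{j,k}>0$ with the following property. If
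$0\le f_0\in\HH$, $\mom(f_0)=\mom(\mu)$, $\beta_0\le\varepsilon_0$ and
$\varepsilon=\|h_0\|_{\HH}\le\varepsilon_0$, then \eqref{eq:f} has a global
solution such that for all $t\ge0$
\begin{equation}\label{eq:model}
\tfrac12Z_t\le\eta_t\le2Z_t,\qquad
\|h_t\|_{\HH}\le C\big(\varepsilon e^{-ct}+Z_t^{-2}\big),\qquad
\|\bar\mu_t/\sqrt\mu\|_{H^j_k}\le C_{j,k}Z_t^{-1}.
\end{equation}
If $q>11/2$, the first equation in \eqref{eq:f}, with these coefficients
$\alpha,\eta$ and this initial value, has no other solution in
$L^\infty_{\rm loc}([0,\infty);\HH)$.
\end{thm}

\subsection{Estimate on the first order term}
Let $\chi^n_A$ and $a_n(A)$ be the analogues of $\chi_A$ and $a(A)$ for the
kernel \eqref{eq:trunc}.

\begin{lem}\label{lem:chi}
For all $j,k$ we have $\|\chi_A^n/\sqrt\mu\|_{H^j_k}\le C_{j,k}|A|$, and
$\chi^n_A/\sqrt\mu\to\chi_A/\sqrt\mu$ in $H^j_k$ as $n\to\infty$. In particular
$\frac34a\le a_n\le\frac43a$ for large $n$.
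\end{lem}

\begin{proof}
\textit{Step 1: Polynomial weights.} Let $k\ge5$ and $\mom(h)=0$. For a
derivative $\partial$ of order $j$, the commutator $\partial\Lin h-\Lin\partial h$
is a sum of terms as in \eqref{eq:lower}, applied to derivatives of $h$ of order
less than $j$. So \eqref{eq:coer} with $f=\mu$ and \eqref{eq:dmom} give
\[
\jp{\nabla^j\Lin h,\nabla^jh}_{W_k}\ge\frac\lambda2\|\nabla^jh\|_{k,+}^2
-C\sum_{i<j}\|\nabla^ih\|_{k,+}^2 .
\]
Adding these inequalities with rapidly decreasing coefficients, we obtain an
equivalent scalar product on $H^j_k\cap\{\mom=0\}$ for which $\Lin$ is coercive,
uniformly in $n$. For fixed $n$, $\Lin$ maps this space continuously into itself.
By the Lax--Milgram theorem it is invertible there, with a uniformly bounded
inverse. This inverse agrees with the one in the Gaussian space wherever both are
defined, because $\Lin$ is injective on $L^2_5\cap\{\mom=0\}$. Hence
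$\|\chi_A^n\|_{H^j_k}\le C_{j,k}|A|$.

\textit{Step 2: Gaussian decay.} Let $|A|=1$. For $\psi\in C_c^\infty$ put
$\psi^\perp=\psi-\mu\,\Pi(\psi/\mu)$, so that $\mom(\psi^\perp)=0$ and
$\|\psi^\perp\|_5\lesssim\|\psi\|_5$. By self-adjointness and Step 1,
\[
\Big|\int\frac{\chi_A^n}\mu\,\psi\Big|=\Big|\int\frac{\chi_A^n}\mu\,\psi^\perp\Big|
=\Big|\int v\cdot Av\;\Lin^{-1}\psi^\perp\Big|
\lesssim\|\Lin^{-1}\psi^\perp\|_5\lesssim\|\psi\|_5 .
\]
Thus $\|\jp v^{-5}\chi_A^n/\mu\|_{L^2}\lesssim1$. On the unit ball $B_v$ centered
at $v$ this implies $\|\chi^n_A\|_{L^2(B_v)}\lesssim\mu(v)^{7/8}$. Interpolating
with the bound in $H^{7j}$ gives $\|\chi^n_A\|_{H^j(B_v)}\lesssim\mu(v)^{3/4}$,
and the asserted estimate follows.

Consequently $\chi_A^n/\sqrt\mu$ is precompact in the Schwartz space. For any
limit point $\chi/\sqrt\mu$ we have $\mom(\chi)=0$ and $\Lin\chi=v\cdot Av\,\mu$
with the original kernel, so $\chi=\chi_A$ by \eqref{eq:gap}. Finally $a_n\to a$
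as quadratic forms in $A+A^\top$, and the limit is positive definite.
\end{proof}

\subsection{Estimate on the error term}
Here we solve \eqref{eq:f} for the truncated kernel, with $n$ large. We abbreviate
$D_tf=\dv((L_t-\alpha_t)vf)$.

\paragraph{Preparation.} The function $G(w)=\beta^{3/2}f(\beta^{1/2}w)$ must solve
\[
\partial_tG=\dv(L_twG)+\rho_t\,Q^T(G,G),\qquad T=\frac13\int|w|^2G\,dw=\beta^{-1},
\]
where $Q^T$ has the kinetic factor $\min(|u|,n\sqrt T)^\gamma$. This factor is
bounded, and it is locally Lipschitz in $T>0$, uniformly in $u$. By \eqref{eq:a}
with $\Phi=1$, the collision term is therefore locally Lipschitz on
$X\cap\{T>0\}$. The transport term generates a strongly continuous evolution on
$X$. So Picard iteration gives a local solution, continuous with values in $X$,
which extends as long as $\|f\|_X$ and $\beta^{\pm1}$ stay bounded. It is
nonnegative: the loss rate is bounded, so the iteration preserves positivity once
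a large multiple of $G$ is added to both sides. Also $\mom(f_t)=\mom(\mu)$, whence
\begin{equation}\label{eq:slow}
|\alpha|\lesssim1,\qquad|\eta'/\eta|=|\rho'/\rho-\gamma\alpha|\lesssim1 .
\end{equation}
In particular $\beta^{\pm1}$ is locally bounded.

\paragraph{Energy inequality.} By the definition of $\bar\mu$ we have
$\dv(Av\mu)=\eta\Lin\bar\mu$. Hence
\begin{gather*}
\partial_th=D_th+\eta\,[Q(f,h)+Q(h,\mu)]+Q(h,\eta\bar\mu)+S,\\
S:=-\partial_t\bar\mu+D_t\bar\mu+\eta\,Q(\bar\mu,\bar\mu)
+\big(\tfrac13\tr L-\alpha\big)\dv(v\mu).
\end{gather*}
We take the scalar product with $h$ in $X$. This is legitimate because $h$ solves
a linear transport equation whose right side is continuous with values in $X$,
and the datum and right side of such an equation can be approximated by smooth
functions. The terms are bounded as follows.
\begin{enumerate}[(1)]
\item Integration by parts and $|v||\nabla W_k|\lesssim W_k$ give
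$\jp{D_th,h}_X\lesssim\|h\|_X^2$.
\item By Lemma \ref{lem:chi} and \eqref{eq:slow}, the functions $\eta\bar\mu$ and
$\eta\,\partial_t\bar\mu$ are bounded in every $H^j_k$. So \eqref{eq:c}, the
Leibniz rule and \eqref{eq:alpha} give
\[
\jp{Q(h,\eta\bar\mu),h}_X\lesssim\|h\|_{X,+}^2,\qquad
\|S\|_X\lesssim\eta^{-1}+\|h\|_X .
\]
\item The bracket is estimated by Proposition \ref{pro:X}, with
$f-\mu=\bar\mu+h$ and $\|\bar\mu\|_{X,+}\lesssim\eta^{-1}$.
\end{enumerate}
Altogether,
\[
\frac12\frac d{dt}\|h\|_X^2\le
-\big(\lambda\eta-C-C\eta\|h\|_X\big)\|h\|_{X,+}^2+\frac C\eta\|h\|_X .
\]
Put $y=\|h\|_X$. We conclude that there are $\varepsilon_*,c,C_0>0$ and
$\eta_*\ge1$ such that $y'\le-c\eta y+C_0/\eta$ whenever $0<y\le\varepsilon_*$
and $\eta\ge\eta_*$. After increasing $\eta_*$, \eqref{eq:slow} shows that
$y_0e^{-ct}+2C_0/(c\eta^2)$ is a supersolution of this inequality. Therefore
\begin{equation}\label{eq:y}
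y_t\le y_0e^{-ct}+\frac{2C_0}{c\,\eta_t^2}
\end{equation}
as long as $y\le\varepsilon_*$ and $\eta\ge\eta_*$.

\paragraph{Continuation argument.} As $\beta_0\to0$, we have
$Z_t(\beta_0)\to\infty$ locally uniformly in $t$, while
$Z_t(\beta_0)\ge Z_t(1)\gtrsim1+t$. Hence $\inf_tZ_t\to\infty$ and
$\int_0^\infty Z_t^{-2}dt\to0$. By Lemma \ref{lem:chi} we also have
$y_0\lesssim\varepsilon_0$ for large $n$.

Consider the maximal interval on which the solution exists and satisfies
$y\le\varepsilon_*$ and $\frac12Z\le\eta\le2Z$. For small $\varepsilon_0$ this
interval has positive length, and \eqref{eq:y} holds on it. Reducing
$\varepsilon_0$, we get there
\[
y\le\frac{\varepsilon_*}2,\qquad
J:=\gamma\int|\alpha^h|\,dt\le C\int_0^\infty\big(y_0e^{-ct}+Z_t^{-2}\big)\,dt
\le\log\frac54 .
\]
Now apply variation of constants to \eqref{eq:Z}, and to \eqref{eq:eta} with
$a_n$ in place of $a$. Since $0\le\frac34a\le a_n\le\frac43a$,
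\[
\tfrac35Z\le\tfrac34e^{-J}Z\le\eta\le\tfrac43e^JZ\le\tfrac53Z .
\]
Both assumed bounds have strictly improved, so the interval is $[0,\infty)$.

\subsection{Conclusion of the proof}\label{sub:concl}
\begin{proof}[Proof of Theorem \ref{thm:model}]
\textit{Step 1: Removing the truncation.} The solutions $f^n$ just constructed
are bounded in $X$, which embeds compactly in $L^1_2$. For $\psi\in C_c^1$ we have
\[
|u|^\gamma|\psi'-\psi|\le\theta\jp v^2\jp{v_*}^2\|\nabla\psi\|_{L^\infty}.
\]
By \eqref{eq:kernel}, the functions $t\mapsto\int f^n_t\psi$ are thus locally
Lipschitz, uniformly in $n$. Along a subsequence, $f^n_t\to f_t$ in $L^1_2$
locally uniformly in $t$, and then $\alpha^n$, $\beta^n$, $\eta^n$ converge
locally uniformly as well. The same bound allows us to pass to the limit in the
weak form of \eqref{eq:f}. By Lemma \ref{lem:chi}, $h^n_0\to h_0$ in $X$ and
$h^n_t\rightharpoonup h_t$ in $X$. So \eqref{eq:model} follows from \eqref{eq:y},
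the bounds on $\eta^n$ and Lemma \ref{lem:chi}.

\textit{Step 2: Uniqueness.} Let $k=q-3/2>4$, and use the original kernel, with
$\nu=\jp v^\gamma$. By \eqref{eq:c}, the truncated collision operators converge
weakly for the norm $\|\cdot\|_{k,-}$ when their arguments lie in $H^1_q$. Hence
\eqref{eq:coer} holds for the original kernel and such arguments. If $\tilde f$
is a second solution, then $z=\tilde f-f$ vanishes initially and solves
\[
\partial_tz=D_tz+\eta\,[Q(\tilde f,z)+Q(z,\mu)]+\eta\,Q(z,f-\mu).
\]
By \eqref{eq:c}, $\|\partial_tz\|_{k,-}$ is locally bounded in time, and so is
$\|z\|_q$. Thus we may pair the equation with $z$, and $t\mapsto\|z_t\|_{k,+}$ is
continuous by interpolation. From \eqref{eq:coer} and \eqref{eq:c},
\[
\frac12\frac d{dt}\jp{z,z}_{W_k}\le C(1+\eta)\|z\|_k^2
-\eta\,\big(\lambda-C\|f-\mu\|_{H^1_q}-C\|z\|_{k,+}\big)\|z\|_{k,+}^2 .
\]
For small $\varepsilon_0$, \eqref{eq:model} gives
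$C\|f-\mu\|_{H^1_q}\le\lambda/2$ for all times. By Gronwall's lemma, $z$ vanishes
as long as $C\|z\|_{k,+}\le\lambda/2$, and hence for all $t$.
\end{proof}

\section{Application to homoenergetic solutions}\label{sec:appl}
\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
In cases (i) and (ii) put $\tau=t$. There $L$, $L'=-L^2$ and
$\rho'/\rho=-\tr L$ are bounded. In case (iii) put $\tau=t+t^2/2$. In this time
variable \eqref{eq:f} keeps its form, with $L_t/(1+t)$ in place of $L_t$ and
$(1+t)^{-1}=(1+2\tau)^{-1/2}$ in place of $\rho_t=1$. The new coefficients satisfy
the boundedness assumption of Theorem \ref{thm:model}, and $\bar\mu$ and $h$ are
unchanged. Below, $A$, $\ell$, $\eta$, $Z$ refer to the equation in the variable
$\tau$.

In each case $a(A_\tau)\ge0$ tends to $\bar a>0$, and $\ell_\tau-d/(1+\tau)$ is
integrable, where
\[
\text{(i)}\ \ d=0,\qquad\text{(ii)}\ \ d=1+\gamma/3,\qquad
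\text{(iii)}\ \ d=1/2 .
\]
With $P_\tau=\exp\int_0^\tau\ell$, the quotient $P_\tau/(1+\tau)^d$ has a
positive limit, and
\[
Z_\tau=\frac1{P_\tau}\Big(\beta_0^{-\gamma/2}
+\frac\gamma3\int_0^\tau P_{\tau'}\,a(A_{\tau'})\,d\tau'\Big).
\]
It follows that
\begin{equation}\label{eq:Zasy}
Z_\tau\approx\beta_0^{-\gamma/2}(1+\tau)^{-d}+\tau\quad\text{uniformly in }
\beta_0\le1,\qquad
\lim_{\tau\to\infty}\frac{Z_\tau}\tau=\frac{\gamma\bar a}{3(1+d)} .
\end{equation}
So $Z_\tau(1)\gtrsim1+\tau$ and $Z_\tau\approx\zeta_t$, and Theorem
\ref{thm:model} applies. Undoing the rescaling gives the solution $g$. Any other
solution, rescaled by the functions $\rho,V,\beta$ of $g$, solves the first
equation in \eqref{eq:f} with the same coefficients. This gives uniqueness for
$q>11/2$. Since $\tau\ge t$, the bounds \eqref{eq:model} prove Theorem
\ref{thm:2}, and with it $\|f_t-\mu\|_{\HH}\to0$.

Finally, $\alpha^h$ is integrable in $\tau$ by \eqref{eq:model}. Thus
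\eqref{eq:eta} is an equation of the same kind as \eqref{eq:Z}, with the same
$d$, and $\eta_\tau/\tau$ has the limit in \eqref{eq:Zasy}. This limit equals
$\gamma\bar a/3$, $\gamma\bar a/(\gamma+6)$ and $2\gamma\bar a/9$ in the three
cases, while $\beta_t^{-\gamma/2}$ equals
\[
\text{(i)}\ \ \eta_\tau,\qquad
\text{(ii)}\ \ (1+t)\exp\Big(\int_0^tr\Big)\,\eta_\tau,\qquad
\text{(iii)}\ \ (1+t)\,\eta_\tau .
\]
As $\tau\sim t^2/2$ in case (iii), the three limits of Theorem \ref{thm:1} follow.
\end{proof}

\end{document}
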